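\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Exponential bases for Sobolev spaces]{Riesz bases of exponentials for Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Sobolev space $H^s$ of a zonotope has a Riesz basis of
exponentials with real frequencies, in every dimension and for every real $s$.
Conversely, a convex body which has such a basis for some $s$ has one for $s=0$.
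In dimensions two and three this determines all convex bodies whose Sobolev
spaces have Riesz bases of exponentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be bounded and open, and let $s\in\R$. The Sobolev space
$H^s(\Omega)$ consists of the restrictions to $\Omega$ of the distributions $f$
on $\R^d$ with
\[
\|f\|_{H^s(\R^d)}^2=\int(1+|\xi|)^{2s}|\widehat f(\xi)|^2\,d\xi<\infty,
\]
and it carries the quotient norm. We would like to expand its elements in the
exponentials $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\R^d$.
For the unit cube the obvious frequencies are those of $\Z^d$. They fail when
$s>1/2$, since everything in their closed span has equal boundary values on
opposite faces. The usual remedy is to take a finer lattice, see \cite{AH19}.
Then every function has an expansion, but the expansion is far from unique. The
following notion asks for existence, uniqueness and stability together.

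\begin{defn*}
Let $\Lambda\subset\R^d$. The system $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$
is a Riesz basis for $H^s(\Omega)$ if:
\begin{enumerate}
\item Its linear span is dense in $H^s(\Omega)$;
\item For some $K$, all finite sums satisfy
\begin{equation}\label{eq:riesz}
\frac1K\sum|c_\lambda|^2(1+|\lambda|)^{2s}
\le\Big\|\sum c_\lambda e_\lambda\Big\|_{H^s(\Omega)}^2
\le K\sum|c_\lambda|^2(1+|\lambda|)^{2s}.
\end{equation}
\end{enumerate}
\end{defn*}

\begin{rem*}
The norm of $e_\lambda$ in $H^s(\Omega)$ is comparable to $(1+|\lambda|)^s$, so
this is the usual definition applied to the normalised system. If $s>0$, the terms
with $|\lambda|\le R$ in the expansion of $f\in H^s(\Omega)$ approximate $f$ in
$L^2(\Omega)$ with error $O(R^{-s})$. This is the rate that ordinary Fourier
series give for periodic functions.
\end{rem*}

Which spaces $H^s(\Omega)$ have such a basis? For an interval the question arose
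in control theory and is well understood. Russell \cite{R82} obtained bases for
integer $s>0$ by adding $s$ frequencies to a basis for $L^2$. See
\cite{AI95,IK01} for fractional $s$, and Lyubarskii and Seip \cite{LS02} for much
more general weights on the line. In several variables much is known about
$s=0$. Following Lyubarskii and Rashkovskii \cite{LR00}, Debernardi and Lev
\cite{DL22} constructed bases for all zonotopes, that is, for all Minkowski sums
of finitely many segments. Wan \cite{W26} and Ortega-Cerd\`a \cite{OC26} proved
that the disk and the triangle have none, and necessary conditions for general
convex bodies are given in \cite{CB26}.

These results do not reach smooth functions of several variables. On a square,
the periodic functions have infinite codimension in $H^1$, so finitely many extra
frequencies do not help. Nor can one take a Cartesian product of one-dimensional
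frequency sets, as we check below. To our knowledge, no domain of dimension
$d\ge2$ was known to have a Riesz basis of exponentials for any $s\ge1$.

In this paper we construct such bases for all zonotopes and all real $s$. For
the cube we allow every weight which is doubling in each variable separately, so
anisotropic and mixed smoothness are included. We also show that a basis for any
one $s$ yields a basis for $s=0$. For convex bodies in dimension at most three
this answers the question completely. In higher dimensions we leave open the
centrally symmetric polytopes which have centrally symmetric facets but are not
zonotopes.

\section{Preliminaries}

We need two known theorems. The first is \cite[Theorem 7.3.1]{H90}. We write
$\widehat g(\xi)=\int ge_{-\xi}$ and
$h_\Omega(y)=\max_{x\in\Omega}\langle x,y\rangle$.

\begin{thm*}[Paley, Wiener and Schwartz]
An entire function $F$ is the Fourier transform of a distribution supported in a
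compact convex set $\Omega$ if and only if
$|F(z)|\le C(1+|z|)^Ne^{2\pi h_\Omega(\im z)}$ on $\C^d$, for some $C$ and $N$.
\end{thm*}

The second is used only in the corollary at the end.

\begin{thm*}[\cite{CB26}]
If $\Omega$ is a convex body and $L^2(\Omega)$ has a Riesz basis of exponentials,
then $\Omega$ is a centrally symmetric polytope with centrally symmetric facets.
\end{thm*}

Convex bodies, zonotopes included, are compact with non-empty interior, and their
Sobolev spaces are those of the interior.

For $\xi\in\R^d$ let $\tau(\xi)=(\log(1+|\xi_j|))_{j=1}^d$, and let $|\cdot|_1$ be
the $\ell^1$ norm. A positive continuous function $w$ on $\R^d$ is an
\emph{$M$-moderate weight} if
\[
|\log w(\xi)-\log w(\eta)|\le M\big(1+|\tau(\xi)-\tau(\eta)|_1\big)
\qquad\forall\xi,\eta.
\]
Such a weight satisfies
\begin{equation}\label{eq:temp}
w(\xi+\eta)\le e^M(1+|\eta|)^{Md}w(\xi).
\end{equation}
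The weights $(\mu+|\xi|)^s$, $\mu\ge1$, are $M$-moderate with $M=M(s,d)$, because
$\mu+|\xi|$ is comparable to $\mu+\sum_j e^{\tau_j(\xi)}$.

Put $\|F\|_w=\|F/w\|_{L^2(\R^d)}$ and denote the corresponding Hilbert space by
$L^2_w$. Define $\ell^2_w$ on $\Z^d$ in the same way. For a convex body $\Omega$,
let $PW_w(\Omega)$ be the closed subspace of $L^2_w$ formed by the Fourier
transforms of distributions supported in $\Omega$. For every $\rho>0$ its
elements satisfy the Plancherel--P\'olya inequality
\begin{equation}\label{eq:PP}
\sum_{k\in\Z^d}\frac1{w(k)^2}\sup_{z\in\C^d,\,|z-k|\le\rho}
\big(|F(z)|^2+|\nabla F(z)|^2\big)\le C\|F\|_w^2,
\end{equation}
with $C=C(\Omega,M,\rho)$. Indeed, $F=F*\widehat\chi$ for any
$\chi\in C_c^\infty$ which equals $1$ near $\Omega$. By \eqref{eq:temp} and the
Cauchy--Schwarz inequality, the $k$th term is then at most
$C\int|F/w|^2(1+|\xi-k|)^{-d-1}d\xi$.

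A set $\Lambda\subset\R^d$ is \emph{complete interpolating} for $PW_w(\Omega)$,
with constant $K$, if $F\mapsto(F(\lambda)/w(\lambda))_{\lambda\in\Lambda}$ is a
bijection onto $\ell^2(\Lambda)$, and both this map and its inverse have norm at
most $K$. For $w=(1+|\xi|)^s$, a set is complete interpolating exactly when
$E(\Lambda)$ is a Riesz basis for $H^s(\Omega)$. To see this, note that the dual
of $H^s(\Omega)$ is the closure in $H^{-s}(\R^d)$ of the test functions supported
in the interior of $\Omega$. This closure contains every $g\in H^{-s}(\R^d)$
supported in $\Omega$: contract $g$ towards an interior point and mollify. The
pairing of $g$ with $e_\lambda$ is $\widehat g(\lambda)$.

Complete interpolating sets are stable. First, apply the gradient bound in
\eqref{eq:PP} to the function which equals $w(\lambda)$ at one point $\lambda$ and
vanishes at the others. It shows that $\Lambda$ is separated, i.e.\ its mutual
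distances are bounded below. Hence, by \eqref{eq:PP} again, moving each point by
at most $\varepsilon\le1$ changes the sequence $F(\lambda)/w(\lambda)$ by at most
$C\varepsilon\|F\|_w$ in $\ell^2$, if the denominators are kept. So for small
$\varepsilon$ the new set is complete interpolating. The separation, the
admissible $\varepsilon$ and the new constant depend only on $\Omega$, $M$ and $K$.

The letters $c$ and $C$ stand for positive constants which need not be the same
at each appearance, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Proofs}

We begin with the necessary condition, which is the easier direction. The proof
translates the frequency set to infinity and takes a weak limit, a device due to
Beurling.

\begin{thm}\label{thm:nec}
Let $\Omega\subset\R^d$ be a bounded open set whose boundary has measure zero.
If $H^s(\Omega)$ has a Riesz basis of exponentials for some $s\in\R$, then so
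does $L^2(\Omega)$.
\end{thm}

\begin{proof}
Let $E(\Lambda)$ be the basis and $w=(1+|\xi|)^s$. Let $\chi\in C_c^\infty$ equal
$1$ on $\Omega$. For distinct $\lambda,\lambda'\in\Lambda$ at distance at most $1$,
\[
w(\lambda)^2\le K\|e_\lambda\chi(1-e_{\lambda'-\lambda})\|^2_{H^s(\R^d)}
\le Cw(\lambda)^2|\lambda-\lambda'|^2,
\]
so $\Lambda$ is separated. Take any $t_n\in\R^d$ with $|t_n|\to\infty$. Along a
subsequence, the sets $\Lambda-t_n$ converge locally to a separated set $\Gamma$.
We show that $E(\Gamma)$ is a Riesz basis for $L^2(\Omega)$. The upper bound in
\eqref{eq:riesz} holds for every separated set.

We have $w(\xi+t_n)/w(t_n)\to1$ locally uniformly. By \eqref{eq:temp} and
dominated convergence, if $f_n\to f$ in $C_c^\infty$ then
\begin{equation}\label{eq:limit}
w(t_n)^{\mp1}\|e_{t_n}f_n\|_{H^{\pm s}(\R^d)}\to\|f\|_2.
\end{equation}
Let $P=\sum c_\gamma e_\gamma$ be a finite sum over $\Gamma$. Let $P_n$ be the sum
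obtained by replacing each $\gamma$ with the nearest point of $\Lambda-t_n$. Apply
\eqref{eq:riesz} to $e_{t_n}P_n$, which agrees on $\Omega$ with $e_{t_n}\chi P_n$,
and use \eqref{eq:limit}. This gives $\sum|c_\gamma|^2\le K\|\chi P\|_2^2$.
Letting $\chi$ decrease to $\one_{\overline\Omega}$ we get the lower bound.

Finally, let $g\in C_c^\infty(\Omega)$ and regard $e_{t_n}g$ as a functional on
$H^s(\Omega)$. Since $E(\Lambda)$ is a Riesz basis,
\[
\|e_{t_n}g\|^2_{H^{-s}(\R^d)}
\le K\sum_{\lambda\in\Lambda}\frac{|\widehat g(\lambda-t_n)|^2}{w(\lambda)^2}.
\]
Multiply by $w(t_n)^2$ and pass to the limit. The tails of the sum are uniformly
small by \eqref{eq:temp} and separation, so
$\|g\|_2^2\le K\sum_{\gamma}|\widehat g(\gamma)|^2$. In view of the upper bound,
this extends to all $g\in L^2(\Omega)$. Hence $E(\Gamma)$ is complete.
\end{proof}

From now on $I=[-\frac12,\frac12]$ and $Q=I^d$.

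\begin{rem*}
If $d\ge2$ and $s\ge1$, no product
$\Lambda=\Lambda_1\times\Lambda_2\subset\R\times\R^{d-1}$ gives a Riesz basis for
$H^s(Q)$. Otherwise $\Lambda_2$ is infinite and separated, and we may take
$t_n\in\{0\}\times\Lambda_2$ above. Then $\Gamma\supset\Lambda_1\times\{0\}$, so
$E(\Lambda_1)$ satisfies \eqref{eq:riesz} in $L^2(I)$. Fix $\lambda\in\Lambda_1$
and a non-zero $f\in L^2(I)$ with $\widehat f=0$ on
$\Lambda_1\setminus\{\lambda\}$. For a test function $\varphi\ne0$ supported in
$I^{d-1}$, the function
$(\xi_1-\lambda)\widehat f(\xi_1)\widehat\varphi(\xi_2,\dots,\xi_d)$ belongs to
$PW_w(Q)$, $w=(1+|\xi|)^s$. It vanishes on $\Lambda$, a contradiction.
\end{rem*}

We turn to the construction, whose main step is the cube.

\begin{thm}\label{thm:cube}
For every $M$-moderate weight $w$ on $\R^d$, the space $PW_w(Q)$ has a complete
interpolating set, with a constant depending only on $M$ and $d$.
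\end{thm}

Product sets do work for the product weights $\prod(1+|\xi_j|)^{\sigma_j}$, whose
logarithms are the linear functions of $\tau(\xi)$. The idea is to smooth $\log w$,
as a function of $\tau$, at a large scale $L$. This only replaces the norm by an
equivalent one. In the new norm the problem is locally a product problem, up to
errors of size $1/L$, and we can freeze coefficients as one does for elliptic
equations. The equivalence constant grows exponentially with $L$, but it does not
enter the error estimates.

We need two auxiliary claims. The first is a substitute for multiplication by an
indicator function, which is unbounded on most Sobolev spaces. The construction
is taken from Rychkov's extension operator \cite{Ry99}. We include the proof since
we need uniformity in $\mu$.

\begin{claim}\label{cl:cut}
Let $V\subset\R^d$ be a closed convex cone with non-empty interior, let $N\ge1$ be
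an integer and let $\mu\ge1$. For every measurable $X\subset\R^d$ there is a linear
operator $P_X$ on $H^{-N}(\R^d)$ such that:
\begin{enumerate}
\item[(a)] $\|\widehat{P_Xg}\|_w\le C(V,N)\|\widehat g\|_w$ for
$w=(\mu+|\xi|)^s$ and all $|s|\le N$;
\item[(b)] $P_Xg$ is supported in the closure of $X+V$;
\item[(c)] if finitely many disjoint sets $X_i$ cover $\supp g+V$, then
$\sum P_{X_i}g=g$.
\end{enumerate}
\end{claim}

\begin{proof}
Take a test function $\varphi$ supported in $V$ with integral $1$, and put
$\Phi=1-(1-\widehat\varphi)^{N+1}$. Then $\Phi$ decays rapidly and
$|1-\Phi(\xi)|\le C|\xi|^{N+1}$. Let $\Phi_{-1}=0$, and for $j\ge0$ let
$\Phi_j(\xi)=\Phi(\xi/(2^j\mu))$ and
\[
a_j=\Phi_j-\Phi_{j-1},\qquad
b_j=3(\Phi_j+\Phi_{j-1})-2(\Phi_j^2+\Phi_j\Phi_{j-1}+\Phi_{j-1}^2).
\]
Since $V$ is a convex cone, $a_j$ and $b_j$ are the Fourier transforms of test
functions $\alpha_j$ and $\beta_j$ supported in $V$. The sum
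$\sum_{j\le J}a_jb_j$ telescopes to $3\Phi_J^2-2\Phi_J^3$, which tends boundedly
to $1$. As polynomials in $(\Phi_j,\Phi_{j-1})$, both $a_j$ and $b_j$ vanish at
$(0,0)$ and at $(1,1)$. Hence
\[
|a_j(\xi)|+|b_j(\xi)|\le C\min(q_j,1/q_j)^{N+1},\qquad
q_j=\frac{\mu+|\xi|}{2^j\mu}
\]
(for $j=0$ note that $q_0\ge1$). Summing geometric series, we get for $|s|\le N$
\begin{equation}\label{eq:LP}
\sum_j(2^j\mu)^{-2s}|a_j|^2\le Cw^{-2},\qquad
\sum_j(2^j\mu)^{2s}|b_j|^2\le Cw^{2}.
\end{equation}
Define
\[
P_Xg=\sum_{j\ge0}\beta_j*\big(\one_X\cdot(\alpha_j*g)\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:LP}, the series converges and
\[
\|\widehat{P_Xg}\|_w^2\le C\sum_j(2^j\mu)^{-2s}\|\alpha_j*g\|_2^2
\le C\|\widehat g\|_w^2 .
\]
This is (a). Property (b) holds for each term. Property (c) follows from
$\sum a_jb_j=1$, since $\alpha_j*g$ vanishes outside $\supp g+V$.
\end{proof}

The second claim concerns power weights on the line. The sequences in it are
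classical, see Levinson \cite{L40}. Fix an integer $A\ge1$. For $|\sigma|\le A$,
$k\in\Z$ and integers $n\ge0$ put
\begin{gather*}
v_\sigma(\xi)=(1+|\xi|)^\sigma,\qquad
\lambda_k^\sigma=k-\frac\sigma2\max\big(-1,\min(1,k/A)\big),\\
B_n=\{\xi\in\R:n\le\log(1+|\xi|)<n+1\}.
\end{gather*}
The gaps $\lambda_{k+1}^\sigma-\lambda_k^\sigma$ lie between $\frac12$ and
$\frac32$.

\begin{claim}\label{cl:line}
A function in $PW_{v_\sigma}(I)$ which vanishes at all the $\lambda_k^\sigma$ is
zero. There are $\ell_k^\sigma\in PW_{v_\sigma}(I)$ with
$\ell_k^\sigma(\lambda_j^\sigma)=\delta_{jk}$ such that, for all $m$ and $n$,
\begin{equation}\label{eq:line}
\Big\|\sum_{k\in B_n\cap\Z}c_k\ell^\sigma_k\Big\|_{L^2(B_m)}
\le C(A)\,e^{\sigma(m-n)-|m-n|/2}\Big(\sum|c_k|^2\Big)^{1/2}.
\end{equation}
\end{claim}

\begin{proof}
We drop the superscript $\sigma$. With $a=A-\sigma/2$, the odd entire function
\[
S(z)=\frac{\prod_{|k|<A}(z-\lambda_k)}{\Gamma(a+z)\Gamma(a-z)}
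\]
has simple zeros at the $\lambda_k$ and no other zeros. By the reflection formula
and Stirling's formula, for $\re z\ge0$ and large $|z|$,
\[
\frac1{|\Gamma(a+z)\Gamma(a-z)|}
=\frac{|\sin\pi(z-a)|}{\pi}\,\frac{|\Gamma(z+1-a)|}{|\Gamma(z+a)|}
\asymp|z|^{1-2a}|\sin\pi(z-a)|.
\]
The numerator of $S$ has degree $2A-1$. Using compactness for bounded $z$, we get
\begin{equation}\label{eq:S}
|S(z)|\asymp(1+|z|)^\sigma e^{\pi|\im z|}
\min\big(1,\dist(z,\{\lambda_k\})\big),\qquad z\in\C,
\end{equation}
with constants depending only on $A$. In particular
$|S'(\lambda_k)|\asymp(1+|k|)^\sigma$.

If $F\in PW_{v_\sigma}(I)$ vanishes at all the $\lambda_k$, then $F/S$ is entire.
It has polynomial growth, by the Paley--Wiener--Schwartz theorem, \eqref{eq:S} and
the maximum principle. So it is a polynomial. Since $F/v_\sigma\in L^2(\R)$,
\eqref{eq:S} forces this polynomial to be zero.

Let $\ell_k(z)=S(z)/(S'(\lambda_k)(z-\lambda_k))$. By \eqref{eq:S} it belongs to
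$PW_{v_\sigma}(I)$, and
\[
|\ell_k(\xi)|\le\frac{Ce^{\sigma(m-n)}}{1+|\xi-k|},\qquad\xi\in B_m,\ k\in B_n.
\]
If $|m-n|\ge2$ then $|\xi-k|\ge ce^{\max(m,n)}$. The Hilbert--Schmidt norm of
this kernel is then at most $Ce^{\sigma(m-n)}e^{(m+n)/2-\max(m,n)}$, which gives
\eqref{eq:line}. If $|m-n|\le1$, we use \eqref{eq:S} to write
\[
\ell_k(\xi)=\frac{S(\xi)}{S'(\lambda_k)}\cdot\frac1{\xi-k+i}
+O\big((1+|\xi-k|)^{-2}\big).
\]
The error term defines a bounded operator from $\ell^2$ to $L^2$ by Schur's test.
So does the main term, because $|S(\xi)|\le Ce^{\sigma n}$,
$|S'(\lambda_k)|\ge ce^{\sigma n}$, and by Plancherel's theorem
\[
\int_\R\Big|\sum\frac{d_k}{\xi-k+i}\Big|^2d\xi
=4\pi^2\int_0^\infty e^{-4\pi x}\Big|\sum d_ke^{-2\pi ikx}\Big|^2dx
\le C\sum|d_k|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $L\ge1$ be a parameter. Until it is fixed at the end, constants depend on $M$
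and $d$ but not on $L$.

We first smooth the weight. For $t\in\R^d$ let
$W_0(t)=\log w(e^{|t_1|}-1,\dots,e^{|t_d|}-1)$, so that
$|W_0(t)-W_0(t')|\le M(1+|t-t'|_1)$. Fix a smooth probability density $\psi$
supported in $\{|t|_1\le1\}$ and put $W=W_0*L^{-d}\psi(\cdot/L)$. At $\ell^1$
distance at most $L$ from $t$, the function $W_0$ differs from $W_0(t)$ by at most
$2ML$. Since the derivatives of $\psi$ have integral zero, there is an integer
$A=A(M,d)\ge1$ such that
\begin{equation}\label{eq:W}
|W-W_0|\le2ML,\qquad|\partial_iW|\le A,\qquad|\partial_i\partial_jW|\le A/L.
\end{equation}
We use Claim \ref{cl:line} with this $A$, and extend its notation to vectors:
\[
v_\sigma(\xi)=\prod_jv_{\sigma_j}(\xi_j),\quad
\lambda_k^\sigma=(\lambda_{k_j}^{\sigma_j})_{j=1}^d,\quad
\ell_k^\sigma(\xi)=\prod_j\ell_{k_j}^{\sigma_j}(\xi_j),\quad
B_n=\prod_jB_{n_j}.
\]
Below, $l$, $m$ and $n$ range over $\{0,1,2,\dots\}^d$. Our frequencies are
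\begin{equation}\label{eq:freq}
\lambda(k)=\lambda_k^{\sigma(n)}\quad\text{for }k\in B_n\cap\Z^d,
\qquad\text{where }\sigma(n)=\nabla W(n).
\end{equation}

Next we construct a projection onto the Paley--Wiener spaces. Put $N=A+2$. On the
line, choose test functions $\chi_1,\chi_2$ with sum $1$ near $I$, supported in
$(-\infty,\frac12)$ and $(-\frac12,\infty)$ respectively. Choose test functions
$\chi_i'$ supported in the same half-lines and equal to $1$ near $\supp\chi_i$.
Apply Claim \ref{cl:cut} with $\mu=1$ to the two cones $\pm[0,\infty)$, and consider
\[
g\mapsto\chi_1'P_{[-1/2,\infty)}(\chi_1g)+\chi_2'P_{(-\infty,1/2]}(\chi_2g).
\]
The result is always supported in $I$, and it equals $g$ if $g$ is supported in
$I$. Transfer this operator to the Fourier side and apply it in each of the $d$
variables. We obtain a single operator $\Pi$ which is a bounded projection of
$L^2_{v_\alpha}$ onto $PW_{v_\alpha}(Q)$, uniformly for $\alpha\in[-N,N]^d$. (It
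maps into this subspace because it does so on product functions. It fixes the
subspace because the restrictions of any $F\in PW_{v_\alpha}(Q)$ to lines parallel
to the axes lie in the one-dimensional spaces, by the Paley--Wiener--Schwartz
theorem and \eqref{eq:PP}.)

For $\sigma\in[-A,A]^d$ define
\[
T^\sigma f=\big((\Pi f)(\lambda_k^\sigma)\big)_{k\in\Z^d},\qquad
E^\sigma c=\sum_kc_k\ell_k^\sigma .
\]
For an operator $U$ between functions on $\R^d$ or $\Z^d$, write
$U_{mn}=\one_{B_m}U\one_{B_n}$. The norm of such a block is always taken in
unweighted $L^2$ or $\ell^2$. If $\|U_{mn}\|\le b(m-n)$ for all $m$ and $n$, then
$\|U\|\le\sum_{j\in\Z^d} b(j)$ by Schur's test.

By \eqref{eq:PP}, the operators $T^\sigma$ and $T^\sigma-T^{\sigma'}$ map
$L^2_{v_\alpha}$ to $\ell^2_{v_\alpha}$ with norms at most $C$ and
$C|\sigma-\sigma'|$, for all $\alpha\in[-N,N]^d$. On $B_n$ we have
$v_\alpha\asymp e^{\langle\alpha,n\rangle}$. So an operator of norm $1$ for the
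weight $v_\alpha$ has blocks of norm at most $Ce^{\langle\alpha,m-n\rangle}$.
Choosing the best $\alpha$ gives
\begin{equation}\label{eq:decay}
\|\Pi_{mn}\|+\|T^\sigma_{mn}\|\le Ce^{-N|m-n|_1},\qquad
\|T^\sigma_{mn}-T^{\sigma'}_{mn}\|\le C|\sigma-\sigma'|e^{-N|m-n|_1}.
\end{equation}
The blocks of $E^\sigma$ are tensor products of those in \eqref{eq:line}, so
\begin{equation}\label{eq:E}
\|E^\sigma_{mn}\|\le Ce^{\langle\sigma,m-n\rangle-|m-n|_1/2}.
\end{equation}
Hence $E^\sigma$ maps $\ell^2_{v_\sigma}$ boundedly into $PW_{v_\sigma}(Q)$, and
$T^\sigma E^\sigma=\mathrm{Id}$. The uniqueness part of Claim \ref{cl:line},
applied to one variable at a time, shows that $T^\sigma$ is injective on
$PW_{v_\sigma}(Q)$. Therefore $E^\sigma T^\sigma=\Pi$ on $L^2_{v_\sigma}$.

We now normalise. Let $\widetilde\Pi^\sigma$, $\widetilde T^\sigma$ and
$\widetilde E^\sigma$ be obtained from $\Pi$, $T^\sigma$ and $E^\sigma$ by
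multiplying the block $(m,n)$ by $e^{\langle\sigma,n-m\rangle}$. These operators
act on the unweighted spaces, and
\begin{equation}\label{eq:frozen}
\widetilde T^\sigma\widetilde E^\sigma=\mathrm{Id},\qquad
\widetilde E^\sigma\widetilde T^\sigma=\widetilde\Pi^\sigma,\qquad
\|\widetilde E^\sigma_{mn}\|\le Ce^{-|m-n|_1/2}.
\end{equation}
Let $Tf=((\Pi f)(\lambda(k)))_k$ be the operator attached to \eqref{eq:freq}, so
that $T_{mn}=T^{\sigma(m)}_{mn}$. Let $D$ be multiplication by the function equal
to $e^{W(n)}$ on $B_n$. By \eqref{eq:W}, $D$ maps $L^2$ into $L^2_{v_\alpha}$ with
$\alpha=(A,\dots,A)$, where $\Pi$ and $T$ are defined. Put
\[
\widetilde\Pi=D^{-1}\Pi D,\qquad\widetilde T=D^{-1}TD.
\]
By \eqref{eq:W} and \eqref{eq:decay} their blocks have norm at most
$Ce^{-2|m-n|_1}$, so both are bounded on the unweighted spaces.

Near any block $l$, these operators are close to the frozen ones with
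$\sigma=\sigma(l)$. Indeed, the numbers $W(n)-W(m)$ and
$\langle\sigma(l),n-m\rangle$ are both at most $A|m-n|_1$, and by \eqref{eq:W}
they differ by at most $\frac CL(|m-l|_1+|m-n|_1)|m-n|_1$. Also
$|\sigma(m)-\sigma(l)|\le\frac CL|m-l|_1$. Since $N=A+2$, \eqref{eq:decay} yields
\begin{equation}\label{eq:close}
\|\widetilde T_{mn}-\widetilde T^{\sigma(l)}_{mn}\|
+\|\widetilde\Pi_{mn}-\widetilde\Pi^{\sigma(l)}_{mn}\|
\le\frac CL(1+|m-l|_1)e^{-|m-n|_1}.
\end{equation}

Define two approximate inverses $E'$ and $E''$ by
\[
E'_{mn}=\widetilde E^{\sigma(n)}_{mn},\qquad
E''_{mn}=\widetilde E^{\sigma(m)}_{mn}.
\]
By \eqref{eq:frozen} they have norm at most $C$, and
\begin{align*}
(\widetilde TE'-\mathrm{Id})_{ln}
&=\sum_m\big(\widetilde T_{lm}-\widetilde T^{\sigma(n)}_{lm}\big)
\widetilde E^{\sigma(n)}_{mn},\\
(E''\widetilde T-\widetilde\Pi)_{ln}
&=\sum_m\widetilde E^{\sigma(l)}_{lm}
\big(\widetilde T_{mn}-\widetilde T^{\sigma(l)}_{mn}\big)
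+\big(\widetilde\Pi^{\sigma(l)}_{ln}-\widetilde\Pi_{ln}\big).
\end{align*}
By \eqref{eq:frozen} and \eqref{eq:close}, both blocks have norm at most
$\frac CLe^{-|l-n|_1/4}$. We may therefore fix $L=L(M,d)$ so that
\begin{equation}\label{eq:half}
\|\widetilde TE'-\mathrm{Id}\|\le\tfrac12,\qquad
\|E''\widetilde T-\widetilde\Pi\|\le\tfrac12 .
\end{equation}

With $L$ fixed, $w\asymp e^{W(n)}$ on $B_n$ by \eqref{eq:W}, and
$w(\lambda(k))\asymp w(k)$ by \eqref{eq:temp}. Thus $\Pi$ is a bounded projection
of $L^2_w$ onto $PW_w(Q)$, and $T$ maps $L^2_w$ boundedly into $\ell^2_w$. The
first inequality in \eqref{eq:half} shows that $T$ is onto. As $T=T\Pi$, its
restriction to $PW_w(Q)$ is onto as well. In particular the points $\lambda(k)$
are distinct. If $F\in PW_w(Q)$ and $f=D^{-1}F$, then $\widetilde\Pi f=f$, and the
second inequality gives $\|f\|_2\le2\|E''\|\,\|\widetilde Tf\|_2$. This says that
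\[
\|F\|_w^2\le C\sum_k\frac{|F(\lambda(k))|^2}{w(\lambda(k))^2}.
\]
So $\{\lambda(k)\}$ is complete interpolating.
\end{proof}

Finally we pass from the cube to zonotopes. We add one segment at a time, as
Debernardi and Lev \cite{DL22} do for $s=0$. In $L^2$ one may cut a function into
pieces and translate them. Here Claim \ref{cl:cut} takes the place of cutting. The
parameter $\mu$ is needed for the induction on the dimension.

\begin{thm}\label{thm:zono}
Let $\Omega\subset\R^d$ be a zonotope and $s\in\R$. For every $\mu\ge1$ the space
$PW_w(\Omega)$, $w=(\mu+|\xi|)^s$, has a complete interpolating set, with a
constant depending only on $\Omega$ and $s$. In particular, $H^s(\Omega)$ has a
Riesz basis of exponentials.
\end{thm}

\begin{proof}
No constant in this proof depends on $\mu$. We use induction on $d$, and for fixed
$d$ on the number of segments. The statement is invariant under invertible affine
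maps, so Theorem \ref{thm:cube} covers parallelepipeds, and with them the case
$d=1$. In the remaining cases one segment can be omitted so that the others still
span $\R^d$. After an affine map,
\[
\Omega=\Omega'+Iu,\qquad u=(0,\dots,0,1),
\]
where $\Omega'$ is a zonotope in $\R^d$ with fewer segments. The sets $\Omega$ and
$\Omega'$ have the same projection $\Omega_0$ to $\R^{d-1}$, and it is a zonotope.

For $F\in PW_w(\Omega)$, $k\in\Z$ and $\eta\in\R^{d-1}$ put
\[
F_k(\eta)=F(\eta,k),\qquad w_k(\eta)=(\mu+|k|+|\eta|)^s\asymp w(\eta,k).
\]
By the Paley--Wiener--Schwartz theorem and \eqref{eq:PP}, $F\mapsto(F_k)$ is a
bounded map
\begin{equation}\label{eq:trace}
PW_w(\Omega)\to\bigoplus_{k\in\Z}PW_{w_k}(\Omega_0).
\end{equation}

Its kernel is $\sin(\pi\xi_d)\,PW_w(\Omega')$. One inclusion is clear. For the
other, let all $F_k$ vanish. Then $H(z)=F(z)/\sin\pi z_d$ is entire, and the
maximum principle in the variable $z_d$ gives
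\[
|H(z)|\le Ce^{-\pi|\im z_d|}\sup_{\zeta\in\C,\,|\zeta|\le1}|F(z+\zeta u)|.
\]
Since $h_\Omega(y)=h_{\Omega'}(y)+|y_d|/2$, the Paley--Wiener--Schwartz theorem and
\eqref{eq:PP} show that $H\in PW_w(\Omega')$.

We claim that \eqref{eq:trace} is onto, and that every unit vector $(F_k)$ has a
preimage of norm at most $C$. Write $F_k=\widehat{g_k}$ and consider the
distribution
\[
p(x)=\sum_kg_k(x_1,\dots,x_{d-1})e^{2\pi ikx_d}.
\]
It has period $u$ and is supported in $\Omega_0\times\R$. For a test function
$\chi$,
\[
\widehat{\chi p}(\xi)=\sum_k\int\widehat\chi\big(\xi-(\eta,k)\big)F_k(\eta)\,d\eta,
\]
so $\|\widehat{\chi p}\|_w\le C(\chi)$ by \eqref{eq:temp} and Schur's test. We need
a distribution $g$ supported in $\Omega$, with $\|\widehat g\|_w\le C$, whose
periodisation $\sum_{n\in\Z}g(\cdot+nu)$ is $p$. For then
$\widehat g(\cdot,k)=F_k$.

Fix $x\in\Omega_0\times\R$ and choose $y\in\Omega'$ on the line $x+\R u$. Let $V$
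be the convex cone generated by the vectors $v-y$, where $v$ runs over the vertices
of $\Omega'$. It has non-empty interior. The cones $V_\pm=V\pm[0,\infty)u$ are
closed, they satisfy $V_\pm+V=V_\pm$, and
\begin{equation}\label{eq:cover}
\Omega_0\times\R=\Omega'+\R u\subset x+(V_+\cup V_-).
\end{equation}
Choose integers $n_\pm$ such that $x+n_\pm u=y+t_\pm u$ with
$t_+\in[-\frac12,\frac12)$ and $t_-\in(-\frac12,\frac12]$. Every element of
$V_\pm$ is a non-negative combination of linearly independent vectors taken from
the $v-y$ and $\pm u$, so small elements have small coefficients. Hence for some
$r=r(x)>0$,
\begin{equation}\label{eq:fit}
x+n_\pm u+\{z\in V_\pm:|z|<r\}\subset\Omega.
\end{equation}

Let $\chi$ be a test function supported in the ball $B(x,r/2)$. Let $\chi'$ be one
supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. Apply Claim \ref{cl:cut}
with the cone $V$, an integer $N\ge\max(1,|s|)$ and the sets $X_+=x+V_+$ and
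$X_-=(x+V_-)\setminus X_+$. By \eqref{eq:cover},
\[
\chi p=g_++g_-,\qquad\text{where }g_\pm=\chi'P_{X_\pm}(\chi p).
\]
Multiplication by $\chi'$ is bounded by \eqref{eq:temp}, so
$\|\widehat{g_\pm}\|_w\le C$. By \eqref{eq:fit}, the distribution
\[
g_+(\cdot-n_+u)+g_-(\cdot-n_-u)
\]
is supported in $\Omega$, and it has the same periodisation as $\chi p$. Finitely
many of the balls $B(x,r(x)/2)$ cover $\Omega_0\times[0,1]$. Choose test functions
$\chi$ in them whose periodisations add up to $1$ near $\Omega_0\times\R$. The sum
of the corresponding distributions is the required $g$.

By induction there are complete interpolating sets $\Lambda_k$ for
$PW_{w_k}(\Omega_0)$ and $\Lambda'$ for $PW_w(\Omega')$, with constants independent
of $k$ and $\mu$. By stability we may assume that $|\sin\pi\lambda_d|\ge c$ for all
$\lambda\in\Lambda'$. Put
\[
\Lambda=\Lambda'\cup\bigcup_{k\in\Z}\big(\Lambda_k\times\{k\}\big).
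\]
The map $F\mapsto(F(\lambda)/w(\lambda))$ is bounded from $PW_w(\Omega)$ to
$\ell^2(\Lambda)$. This follows from \eqref{eq:trace} on the hyperplanes, and from
\eqref{eq:PP} on the separated set $\Lambda'$.

If $F$ vanishes on $\Lambda$, then all the $F_k$ vanish. So $F=\sin(\pi\xi_d)H$
with $H\in PW_w(\Omega')$ vanishing on $\Lambda'$, and $F=0$.

Finally, let $\sum|c_\lambda|^2/w(\lambda)^2\le1$. Choose
$F_k\in PW_{w_k}(\Omega_0)$ which takes on $\Lambda_k$ the values prescribed on
$\Lambda_k\times\{k\}$. Let $G$ be a preimage of $(F_k)$ under \eqref{eq:trace}
with $\|G\|_w\le C$. Choose $H\in PW_w(\Omega')$ with $\|H\|_w\le C$ and
\[
H(\lambda)=\frac{c_\lambda-G(\lambda)}{\sin\pi\lambda_d},\qquad\lambda\in\Lambda'.
\]
Then $G+\sin(\pi\xi_d)H$ has norm at most $C$ and takes the values $c_\lambda$ on
all of $\Lambda$.
\end{proof}

\begin{cor*}
Let $\Omega$ be a convex body in $\R^2$ or $\R^3$ and let $s\in\R$. Then
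$H^s(\Omega)$ has a Riesz basis of exponentials if and only if $\Omega$ is a
zonotope.
\end{cor*}

\begin{proof}
Sufficiency is Theorem \ref{thm:zono}. If a basis exists, then by Theorem
\ref{thm:nec} and \cite{CB26}, $\Omega$ is a polytope all of whose two-dimensional
faces are centrally symmetric. Such a polytope is a zonotope, see
\cite[\S7.3]{Z95}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH19} B. Adcock and D. Huybrechs, \emph{Frames and numerical
approximation}. SIAM Rev. 61 (2019), 443--473.

\bibitem{AI95} S. A. Avdonin and S. A. Ivanov, \emph{Families of exponentials}.
Cambridge University Press, 1995.

\bibitem{DL22} A. Debernardi and N. Lev, \emph{Riesz bases of exponentials for
convex polytopes with symmetric faces}. J. Eur. Math. Soc. 24 (2022), 3017--3029.

\bibitem{CB26} \emph{Exponential Riesz bases on convex bodies and cylinders}.
Preprint (2026), arXiv:2612.33279.

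\bibitem{H90} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}. Second edition, Springer, 1990.

\bibitem{IK01} S. A. Ivanov and N. J. Kalton, \emph{Interpolation of subspaces and
applications to exponential bases}. Algebra i Analiz 13 (2001), no. 2, 93--115.

\bibitem{L40} N. Levinson, \emph{Gap and density theorems}. American Mathematical
Society, 1940.

\bibitem{LR00} Yu. Lyubarskii and A. Rashkovskii, \emph{Complete interpolating
sequences for Fourier transforms supported by convex symmetric polygons}.
Ark. Mat. 38 (2000), 139--170.

\bibitem{LS02} Yu. Lyubarskii and K. Seip, \emph{Weighted Paley--Wiener spaces}.
J. Amer. Math. Soc. 15 (2002), 979--1006.

\bibitem{OC26} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in
balls and triangles}. Preprint (2026), arXiv:2609.18426.

\bibitem{R82} D. L. Russell, \emph{On exponential bases for the Sobolev spaces over
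an interval}. J. Math. Anal. Appl. 87 (1982), 528--550.

\bibitem{Ry99} V. S. Rychkov, \emph{On restrictions and extensions of the Besov and
Triebel--Lizorkin spaces with respect to Lipschitz domains}. J. London Math. Soc.
60 (1999), 237--257.

\bibitem{W26} Z. Wan, \emph{Sets with no Riesz bases of exponentials}. Preprint
(2026), arXiv:2609.16674.

\bibitem{Z95} G. M. Ziegler, \emph{Lectures on polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
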